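# Loading a Bose-Einstein condensate into an optical lattice by intensity modulation alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Bose-Einstein condensate can be loaded into the ground state of an optical lattice by varying only the intensity of the standing wave that forms the lattice. No second color, phase shift or change of sign is needed. Within the one-dimensional Gross-Pitaevskii equation, a finite train of flashes reaches any fidelity below unity in an arbitrarily short time, for any interaction strength. Such trains connect any two even states. Above a threshold time, and for almost every repulsive interaction strength, a smooth ramp followed by a weak modulation reaches the ground state exactly.

---

Quantum simulation and metrology with ultracold atoms rely on preparing motional states well within the coherence time of the sample. Shortcuts to adiabaticity reach the outcome of a slow process in a short time [1], and the fast-forward technique extends them to matter waves that do not evolve self-similarly [2]. The price is an auxiliary potential, which the apparatus may not be able to produce.

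The loading of an optical lattice illustrates this difficulty. Masuda, Nakamura and del Campo derived a fast-forward potential that loads a Bose-Einstein condensate (BEC) exactly in any time, but has to be painted [3]. Their bichromatic approximation reaches numerical fidelities of 0.9990 to 0.9998 in 27.4 μs, with amplitudes that change sign. When they fix the signs, to avoid rapid phase shifts of the lasers, the scheme deteriorates at shorter times. At 5.5 μs it is worse than a plain ramp. Numerically optimized pulses perform well for given parameters [4–7], but do not establish what is attainable.

Rigorous results come from control theory. Potentials $\cos x$ and $\sin x$ with amplitudes of either sign can imprint any phase [8] and approximate any state in arbitrarily short time, as shown by Beauchard and Pozzoli without interactions [9] and by Nersesyan with them [10,11]. These proofs undo strong kicks with kicks of the opposite sign. Exact transfer has been proved using additional or different potentials whose Fourier coefficients decay as $n^{-2}$, and which therefore contain infinitely many harmonics [11,12].

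In this Letter, we keep only the non-negative depth of one lattice at a fixed position. We prove that this restriction imposes no minimal loading time and, given enough time, no residual excitation.

***Loading with a single standing wave.—*** We consider the homogeneous setting of Ref. [3], with potential $U(t)\sin^2(k_Lq)$ and recoil energy $E_R$. Let $x=2k_Lq$, and measure energy in units of $4E_R$ and time in units of $\hbar/4E_R$. Up to a global phase, the Gross-Pitaevskii equation reads

$$
i\partial_t\psi=p^2\psi-u(t)\cos x\,\psi+g|\psi|^2\psi,\qquad u=\frac{U}{8E_R}\ge0, \tag{1}
$$

with $p=-i\partial_x$. The wave function is $2\pi$-periodic and $\|\psi\|=1$ in the $L^2$ norm of one site. Smooth data give global smooth solutions, and parity is conserved.

**Result 1.** *Let $\psi_0,\psi_1$ be smooth, even and normalized, and let $T_F,G,\epsilon>0$. There are $T<T_F$ and a smooth $u\ge0$, vanishing near $0$ and $T$, such that the solution of Eq. (1) starting from $\psi_0$ obeys*

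$$
F=|\langle\psi_1|\psi(T)\rangle|>1-\epsilon\quad\text{for every }|g|\le G .
$$

For loading, $\psi_0$ is uniform, $\psi_1$ is the lattice ground state, and the final lattice is switched on at time $T$.

For the second result, fix a bump $\eta_1\ge0$ of unit area, supported inside $(0,1)$, with $|\eta_1^{(k)}|\le C^{k+1}(k!)^{5/4}$. Let $R(s)=\int_0^s\eta_1$.

**Result 2.** *Fix a final depth $u_F>0$. For $g=0$ and almost every $g>0$ there are $T_*$ and $C$ with the following property. For each $T_F\ge T_*$ there is a smooth $v$, supported in $[T_F-1,T_F]$ and with $|v|\le CT_F^{-2}$, such that*

$$
u(t)=u_FR\Big(\frac{t}{T_F-1}\Big)+v(t)\ \ge0
$$

*takes the uniform state exactly to the ground state of depth $u_F$, up to a global phase, at time $T_F$.*

The obstacle to Result 1 is that every flash pulls the atoms toward the same point. We overcome it by splitting the cloud into two fast mirror-image packets. For a fast packet, the timing of a flash selects the phase of the lattice that it sees. The main task is to make the packets arbitrarily fast while their momentum width stays bounded.

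***Sequences of flashes.—*** A *sequence* is a finite product of kicks and free flights,

$$
K(a)=e^{ia\cos x},\qquad D(\tau)=e^{-i\tau p^2},\qquad a,\tau\ge0 .
$$

Its *cost* is $\ell=\sum_j\sqrt{\tau_j}$, so its duration is at most $\ell^2$. We shall find, for every $\epsilon$, a sequence $S$ and a phase $\gamma$ with

$$
\ell<\epsilon,\qquad \|S\psi_0-e^{i\gamma}\psi_1\|<\epsilon . \tag{2}
$$

Let us first check that this implies Result 1. Bourgain's estimate [13] gives $\|D(t)\psi\|_{L^4}\le C\tau^{1/8}\|\psi\|$, where the $L^4$ norm is over one site and $0\le t\le\tau\le1$. Let $Z$ be the same norm for an interacting flight. The dual estimate and the Christ-Kiselev lemma [14], used in Duhamel's formula, give

$$
Z\le C\tau^{1/8}+CG\tau^{1/4}Z^3 .
$$

By continuity, $Z\le2C\tau^{1/8}$ when $G\sqrt\tau$ is small. The interacting flight then differs from $D(\tau)$ by at most $CG\tau^{1/8}Z^3\le C'G\sqrt\tau$ on any normalized state. Since the ideal operations are unitary, these errors add up to at most $C'G\ell$.

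Next, replace each kick by a smooth non-negative pulse of area $a$ and duration $\delta$. For a fixed sequence, the $H^2$ norm stays bounded uniformly in $\delta$ and $g$. This follows from the energy identity and Gronwall's inequality, where $u$ enters only through $\int u\,dt$. The kinetic and interaction terms thus contribute $O(\delta)$ during each pulse, and Result 1 follows from Eq. (2).

***Gathering the cloud.—*** Repeated kicks are known to squeeze atoms toward the lattice minima [15]. We need to collect them at two points where the force does not vanish. In the state $D(\tau)K(a)\psi$, for integer $k$,

$$
\langle e^{ikx}\rangle=e^{i\tau k^2}\!\int\psi^*(x)\,e^{ikx+ia[\cos(x+2\tau k)-\cos x]}\,\psi(x+2\tau k)\,dx .
$$

Set $\tau=\nu/2a$ and let $a\to\infty$. The cost vanishes, and the density converges weakly to the image of $|\psi|^2$ under

$$
h_\nu(x)=x-\nu\sin x,\qquad \nu\ge0 .
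$$

Choosing each kick strong enough for the state left by the previous one, we realize any finite composition of these maps.

The iterates of $h_1$ take every point with $0<|x|<\pi$ toward zero without reaching it. Now define $x_0\in(0,\pi/2)$ by $\tan x_0=2x_0$, and take $\nu=1/\cos x_0$. On $[0,x_0]$, the function $-h_\nu$ is increasing and strictly concave, and it fixes both end points. Its iterates therefore take all of $(0,x_0]$ to $x_0$.

Applying $h_1$ many times and then $h_\nu$ many times puts an arbitrarily large fraction of the atoms near $\pm x_0$. Hence, for any small $d>0$, a sequence of cost below $d$ turns a smooth even state into $\varphi(x)+\varphi(-x)$, with error below $d$. Here $\varphi$ is smooth, $\|\varphi\|\le1$, and its support lies within $d^2$ of $-x_0$. Sequences are linear and commute with parity, so it suffices to follow $\varphi$.

***Boosting the packets.—*** A single kick produces a momentum width proportional to the mean momentum. To avoid this, we compress the packet while accelerating it and then expand it again, using kicks as lenses [16]. In this section $C$ denotes absolute constants.

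We describe a packet by a center $X$, a momentum $P>0$ and an envelope $\xi$ on the real line,

$$
e^{iPy}\chi(y)\xi(y),\qquad y=x-X\in(-\pi,\pi).
$$

The smooth cutoff $0\le\chi\le1$ equals one on $[-1,1]$ and vanishes near $\pm\pi$. Up to global phases, the two operations act as follows.

A flight shifts $X$ by $2\tau P$ and evolves $\xi$ freely, so that $y\to y+2\tau p$ for the envelope operators. The commutator $[p^2,\chi]$ causes an error of at most $C\tau(\|p\xi\|+1)$. A *wait* is a flight of duration at most $\pi/P$ that brings $X$ to a chosen point of the site.

For a kick we expand

$$
\cos(X+y)=\cos X-y\sin X-\tfrac12y^2\cos X+r(y),\qquad |r'|\le y^2/2 .
$$

The linear term changes $P$ by $-a\sin X$. We replace $r$ by the function $\tilde r$ that equals $r$ for $|y|\le\delta$ and continues linearly outside. This causes an error of at most $2\|y\xi\|/\delta$, and the envelope then transforms as

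$$
p\to p-(a\cos X)\,y+a\tilde r'(y),\qquad |\tilde r'|\le\delta|y|/2 .
$$

A kick at $X=-\pi/2$ is thus an accelerator, and a kick at $X=0$ is a converging lens.

We start with one kick of large strength $A$ on $\varphi$, at $X=-x_0$, which we treat exactly. It gives $P=A\sin x_0$. The remaining phase has gradient at most $Ad^2$ on the support. For $A$ large enough, then,

$$
\|y\xi\|\le d,\qquad \|p\xi\|\le I/d,\qquad I=2Ad^3\ge1 .
$$

We now apply stages $j=0,\dots,2n-1$, with parameters

$$
d_j=2^{-\min(j,\,2n-j)}d,\qquad P_j=Id_j^{-7/3},\qquad \kappa_j=\frac{I}{d_jd_{j+1}},\qquad \delta=d_j^{2/3}.
$$

Given any large integer $N$, we choose $n$ so that $P_n\le N<8P_n$. Stage $j$ has three steps.

1. Wait until $X=-\pi/2$. If $P<P_j$, kick so as to raise $P$ to $P_j$. For $j=n$, raise it to $N$ instead.
2. Wait until $X=0$, and apply $K(\kappa_j)$.
3. Fly for a time $1/2\kappa_j$, wait until $X=0$, and apply $K(\kappa_j)$.

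For small $d$, the initial momentum exceeds $P_0=2Ad^{2/3}$. Consequently $P\ge P_j/8$ throughout stage $j$. Each wait lasts at most $Cd_j^{7/3}/I$, and each kick has $a\le8P_j$.

Introduce the scaled operators $Y=y/d_j$ and $Q=p\,d_j/I$, and let $M_j=\max(\|Y\xi\|,\|Q\xi\|)$ at the start of stage $j$. Without the waits and the remainders $\tilde r$, the stage acts as $(y,p)\to(p/\kappa_j,-\kappa_jy)$. In the scaled operators of the next stage, this is the rotation $(Y,Q)\to(Q,-Y)$.

Each ideal lens or flight is a linear map of $(Y,Q)$ with bounded coefficients. A wait adds at most $Cd_j^{1/3}$ times $Q$ to $Y$. A remainder adds to $Q$ a function bounded by $Ca\delta d_j^2|Y|/I\le Cd_j^{1/3}|Y|$. It follows that

$$
M_{j+1}\le(1+Cd_j^{1/3})M_j .
$$

Since $M_0\le1$ and $\sum_jd_j^{1/3}\le Cd^{1/3}$, we have $M_j\le2$ for small $d$, whatever the value of $n$.

All flights in stage $j$ last at most $Cd_j^2/I$. The stage therefore costs at most $Cd_j$, and its errors are at most $Cd_j$ for flights and $Cd_j^{1/3}$ for kicks. The total cost is at most $Cd$ and the total error at most $Cd^{1/3}$.

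At the end, $X=0$, $P=N$ and $\|p\xi\|\le2I/d$. This bound does not depend on $N$. Writing

$$
\Psi_N[\zeta]=e^{iNx}\zeta(x)+e^{-iNx}\zeta(-x),
$$

we have proved the following. For every smooth even normalized $\psi$, every $\epsilon$ and all large integers $N$, there are sequences $S_N$ with

$$
\ell<\epsilon,\qquad\|S_N\psi-\Psi_N[\zeta_N]\|<\epsilon,\qquad \sup_N\|\zeta_N\|_{H^1}<\infty . \tag{3}
$$

***Control in the moving frame.—*** On a state $e^{iNx}\zeta(x-X)$, a flight applies $D(\tau)$ to $\zeta$ and shifts $X$ by $2\tau N$, up to a global phase. A kick multiplies $\zeta(y)$ by $e^{ia\cos(y+X)}$. A wait sets $X$ at will, and its cost and its effect on $\zeta$ vanish as $N\to\infty$.

In this limit we can therefore apply to $\zeta$ any finite product of flights and masks $e^{i(\alpha\cos y+\beta\sin y)}$, with $\alpha,\beta$ of either sign. A last wait restores $X=0$.

Such products connect any two states of equal norm, approximately and up to a phase. This is the result of Refs. [8,9]. We repeat the argument, in the form close to that of Ref. [10], because we need the cost to be small as well as the duration.

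Call a unitary *accessible* if, up to phases, it is a strong limit of such products with vanishing cost. Products and strong limits of accessible unitaries are accessible. If $e^{ic\phi}$ is accessible for all real $c$, then so is

$$
\lim_{\tau\to0}e^{-i\phi/\sqrt\tau}D(\tau)e^{i\phi/\sqrt\tau}=\lim_{\tau\to0}e^{-i(\sqrt\tau p+\phi')^2}=e^{-i\phi'^2}.
$$

Suppose that all masks with harmonics up to $k$ are accessible. The choice $\phi'=c\cos(ky+\alpha)$ yields the harmonic $2k$ with any amplitude and phase. The choice $\phi'=c\cos(ky+\alpha)+\cos y$ then yields the harmonic $k+1$, since the other terms of $\phi'^2$ can be canceled. By induction and uniform approximation, every smooth mask is accessible.

By density, it remains to connect states $\sqrt{\rho_0}\,e^{i\vartheta_0}$ and $\sqrt{\rho_1}\,e^{i\vartheta_1}$ of equal norm, with smooth positive $\rho_i$ and smooth periodic $\vartheta_i$. Matching the cumulative distributions gives an increasing map that carries $\rho_0$ to $\rho_1$. We choose its free constant so that the displacement has zero mean. The map is then $y+2\phi_0'(y)$ with $\phi_0$ periodic.

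The maps $y+2s\phi_0'$ are diffeomorphisms for $0\le s\le1$. Hence the equations

$$
\partial_s\phi+\phi'^2=0,\qquad\partial_s\rho+2(\rho\phi')'=0
$$

have a smooth solution starting from $(\phi_0,\rho_0)$, and $\rho=\rho_1$ at $s=1$. With $s=t/\tau$, the function $\sqrt\rho\,e^{i\phi/\tau}$ solves the free equation up to a residual bounded independently of $\tau$. A mask, a flight $\tau$ and a second mask thus connect the two states with error $O(\tau)$.

We can now prove Eq. (2). Apply Eq. (3) to $\psi_0$ and to $\psi_1^*$. By the $H^1$ bound, the two envelopes converge in $L^2$, along a common subsequence of $N$, to functions $\zeta$ and $\tilde\zeta$.

The complex conjugate of a sequence is the inverse of the same sequence run in reverse order. The reversed second sequence therefore takes $\Psi_N[\zeta']$ to within $\epsilon+o(1)$ of $\psi_1$, where $\zeta'(x)=\tilde\zeta^*(-x)$. Because $\|\Psi_N[\zeta]\|^2\to2\|\zeta\|^2$, the norms of $\zeta$ and $\zeta'$ differ by $O(\epsilon)$. We fix a product that connects them with cost and error $O(\epsilon)$, and only then take $N$ large. The three sequences together have cost and error $O(\epsilon)$, which completes the proof of Result 1.

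***Coupling to the Bogoliubov modes.—*** We turn to Result 2. All functions of $x$ are now even, and constants may depend on $u_F$ and $g$. Let $f>0$ be the ground state at depth $u_F$, with chemical potential $\mu$, and define

$$
L_-=p^2-u_F\cos x+gf^2-\mu,\qquad L_+=L_-+2gf^2 .
$$

We have $L_-f=0$, and both operators are positive on $f^\perp$. The implicit function theorem then makes $f$ and $\mu$ analytic in the depth and in $g\ge0$.

Write $\psi=e^{i\gamma}(f+w)$ with $\dot\gamma=\lambda(t)-\mu$. The real function $\lambda$ is a free choice of global phase. For $u=u_F+v$, Eq. (1) becomes

$$
i\partial_tw=\mathcal Lw+(\lambda-v\cos x)f+\mathcal N(w,v,\lambda), \tag{4}
$$

where

$$
\mathcal Lw=L_+\mathrm{Re}\,w+iL_-\mathrm{Im}\,w,\qquad
\mathcal N=(\lambda-v\cos x)w+g(2f|w|^2+fw^2+|w|^2w).
$$

Let $y_n$, $n\ge1$, be the orthonormal eigenvectors of $L_-^{1/2}L_+L_-^{1/2}$ on $f^\perp$, with increasing eigenvalues $\omega_n^2$. This operator lies between $L_-^2$ and $L_-^2+CL_-$, so $\omega_n=n^2+O(1)$. The Bogoliubov modes

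$$
\alpha_n=\omega_n^{-1/2}L_-^{1/2}y_n,\qquad\beta_n=L_+\alpha_n/\omega_n
$$

satisfy $L_-\beta_n=\omega_n\alpha_n$ and $\langle\alpha_n|\beta_m\rangle=\delta_{nm}$, and have norms at most $Cn$. In the linearized equation, the amplitudes $c_n[w]=\langle\beta_n|\mathrm{Re}\,w\rangle+i\langle\alpha_n|\mathrm{Im}\,w\rangle$ obey

$$
\dot c_n=-i\omega_nc_n+iB_nv,\qquad B_n=\langle\alpha_n|f\cos x\rangle .
$$

If all $c_n[w]$ and $\langle f|\mathrm{Re}\,w\rangle$ vanish, then $w$ is a real multiple of $if$.

The $B_n$ decay faster than any power of $n$, which rules out the method of Refs. [11,12]. We claim that, for $g=0$ and almost every $g>0$, the $\omega_n$ are distinct and

$$
|B_n|\ge\exp[-Cn\ln^2(n+1)]\qquad(n\ge1). \tag{5}
$$

For $g=0$, the $\alpha_n$ are even Mathieu functions, whose eigenvalues are simple. With $V=-u_F\cos x-\mu$, we have $f''=Vf$ and $\alpha_n''=(V-\omega_n)\alpha_n$. The product $\varrho=f\alpha_n$ therefore satisfies $(\partial_x^2+\omega_n)^2\varrho=(4V\varrho'+2V'\varrho)'$. For $\varrho_k=\int\varrho\cos kx\,dx$ this gives

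$$
[(\omega_n-k^2)^2-4\mu k^2]\varrho_k=u_Fk\,[(2k-1)\varrho_{k-1}+(2k+1)\varrho_{k+1}],
$$

with $\varrho_0=0$ and $\varrho_1=B_n$. Since $\|\varrho\|\ge\min f$ and $\|\varrho'\|\le Cn$, some $k\le Cn$ has $|\varrho_k|\ge c/\sqrt n$. Each step of the recurrence up to this $k$ gains at most a factor $Cn^4$. Hence $|B_n|\ge\exp[-Cn\ln(n+1)]$ at $g=0$.

We extend this bound by analyticity, a device used for generic nondegeneracy in Ref. [17]. On a complex neighborhood of $0\le g\le G$, the operator

$$
\mathcal M=\begin{pmatrix}0&L_-\\L_+&0\end{pmatrix}
$$

differs by a norm at most $C_0$ from the self-adjoint operator obtained on replacing $L_\pm$ by $p^2$. Take $C_0$ so large that also $|\omega_n-n^2|\le C_0$ for real $g$.

For $n\ge n_0$, with $n_0$ large, the Riesz projector $\Pi_n$ of the circle $|z-n^2|=2C_0$ has rank one, is holomorphic in $g$, and has norm at most 2. The right and left eigenvectors are $(\alpha_n,\beta_n)$ and $(\beta_n,\alpha_n)$. With $h=f\cos x$ and the bilinear pairing,

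$$
B_n^2=2\,(h,0)\cdot\Pi_n(0,h).
$$

Thus $B_n^2$ is holomorphic and bounded, uniformly in $n$.

Set $A_n=n\ln n$. By Jensen's formula and the bound at $g=0$, the function $B_n^2$ has at most $CA_n$ zeros $g_i$ in a smaller neighborhood of $[0,G]$. Dividing them out and applying Harnack's inequality gives $|B_n^2|\ge e^{-CA_n}\prod_i|g-g_i|$ on $[0,G]$. The inequality of arithmetic and geometric means then yields

$$
\int_0^G|B_n|^{-c/A_n}\,dg\le C
$$

for a small $c>0$. The series $\sum_nn^{-2}|B_n|^{-c/A_n}$ is therefore finite for almost every $g$, which proves Eq. (5) for $n\ge n_0$.

For the low modes, let $\Pi_<$ be the Riesz projector of $|z|=n_0^2-2C_0$. Its range consists of the modes $\pm\omega_n$ with $n<n_0$ and two zero modes annihilated by $\mathcal M^2$. The moments

$$
m_k=(h,0)\cdot\mathcal M^{2k+3}\Pi_<(0,h)=\sum_{n<n_0}\omega_n^{2k+3}B_n^2
$$

are holomorphic in $g$, and so is

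$$
\det(m_{j+k})_{j,k=0}^{n_0-2}=\prod_{n<n_0}\omega_n^3B_n^2\prod_{n<m<n_0}(\omega_n^2-\omega_m^2)^2 .
$$

This determinant is nonzero at $g=0$, so it has finitely many zeros in $[0,G]$. As $G$ is arbitrary, the claim follows.

***Removing the residual excitations.—*** The smallness of $B_n$ can be compensated by smoothness in time. We use the Gevrey norm

$$
|w|_\sigma(t)=\sum_{k\ge0}\frac{\sigma^k}{(k!)^{3/2}}\|\partial_t^kw(t)\|_{H^1},
$$

with absolute values for scalar functions. Gevrey controls have been used for boundary control of the linear equation [18].

We scale the $H^1$ norm so that it is submultiplicative. By Leibniz's rule, $|\cdot|_\sigma$ then has the same property. The Gronwall estimates below close on partial sums in $k$, so finiteness of the series need not be assumed. We also use $E(y)=\sum_ky^k/(k!)^{3/2}$, for which

$$
\delta\,e^{\frac32(1-\delta)y^{2/3}}\le E(y)\le e^{\frac32y^{2/3}},\qquad0<\delta<1 . \tag{6}
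$$

The lower bound is Hölder's inequality applied to the exponential series.

Let $\eta$ be the bump $\eta_1$ rescaled, with unit area, to a window of length $\tau\le1$. With $\omega_{-m}=-\omega_m$, define for $n\ge1$ the pulses

$$
\theta_n(t)=e^{-i\omega_nt}\prod_{m\ne0,n}\Big(1+\frac{i\partial_t}{\omega_n-\omega_m}\Big)\eta(t).
$$

They are supported in the window and satisfy $\int e^{i\omega_mt}\theta_n\,dt=\delta_{mn}$. This is a biorthogonal family of Fattorini-Russell type [19], and finite products of this kind appear in robust transport [20].

The frequencies obey $|\omega_n-\omega_m|\ge c(n-m)^2$. Comparing with $\prod_{l\ge1}(1+z/cl^2)^2$, the coefficient of $\partial_t^k$ in the product is at most $C^k/(k!)^2$. Using $(j+k)!\le2^{j+k}j!\,k!$, the $j$th derivative of the product acting on $\eta$ is bounded by

$$
(C/\tau)^{j+1}(j!)^{5/4}\sum_k\frac{(C/\tau)^k}{(k!)^{3/4}} .
$$

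For $\sigma\le1$, this gives

$$
|\theta_n|_\sigma\le E(\sigma\omega_n)\,e^{C\tau^{-4}},\qquad|\eta|_\sigma\le e^{C\tau^{-4}} . \tag{7}
$$

Suppose now that $f+w$ is normalized and that $w$ solves Eq. (4) with $v=\lambda=0$ on an interval of length at most one. Assume $|w|_\sigma\le\varepsilon$ there, with $\sigma\le1$ bounded away from zero. We act in a window $\tau$ at the start of the interval.

Let $w^\perp=w-\langle f|\mathrm{Re}\,w\rangle f$. Normalization gives $w-w^\perp=-\frac12\|w\|^2f$. Consider the linear problem

$$
i\partial_tz=\mathcal Lz+(\lambda-v\cos x)f+i\eta\,w^\perp,
$$

with $z=0$ initially, and choose

$$
v=2\,\mathrm{Re}\sum_{n\ge1}\frac{is_n}{B_n}\theta_n,\qquad s_n=\int e^{i\omega_nt}\eta\,c_n[w^\perp]\,dt .
$$

All $c_n[z]$ then vanish after the window, and $\langle f|\mathrm{Re}\,z\rangle=0$ throughout. For $\lambda=0$, what remains is $z=i\vartheta f$ with constant $\vartheta$. Taking $\lambda=\vartheta\eta$ removes it.

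To bound $v$, integrate $s_n$ by parts $k$ times, multiply by $\sigma^k/(k!)^{3/2}$ and sum over $k$. This gives $E(\sigma\omega_n)|s_n|\le Cn\,e^{C\tau^{-4}}\varepsilon$. For $\sigma'=(1-2\delta)^{3/2}\sigma$, Eqs. (5)–(7) yield

$$
|v|_{\sigma'}\le\frac{\varepsilon\,e^{C\tau^{-4}}}{\delta}\sum_nn\,e^{Cn\ln^2(n+1)-c\delta n^{4/3}}\le\Gamma\varepsilon,\qquad\Gamma=e^{C(\tau^{-4}+\delta^{-7})},
$$

where we used $n\ln^2(n+1)\le Cn^{7/6}$. We allow the constant in $\Gamma$ to increase below.

The operator $\mathcal L-p^2$ is bounded on $H^1$ and commutes with $\partial_t$. Duhamel's formula and Gronwall's inequality therefore bound $|z|_{\sigma'}$ and $|\lambda|_{\sigma'}$ by $\Gamma\varepsilon$ too.

Let $\Theta=1-\int^t\eta$. The function $W=\Theta w+z$ equals $w$ near the start of the window and vanishes after it. It solves Eq. (4) up to the residual

$$
-i\eta(w-w^\perp)+\Theta\mathcal N(w,0,0)-\mathcal N(W,v,\lambda),
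$$

which is at least quadratic in small quantities. The exact solution with these controls also equals $w$ near the start. By Gronwall's inequality again, it differs from $W$ by at most $(\Gamma\varepsilon)^2$ in $|\cdot|_{\sigma'}$, provided $\Gamma\varepsilon$ is small. After the window, our hypotheses thus hold with $\sigma'$ and $\varepsilon'=(\Gamma\varepsilon)^2$.

We iterate on consecutive windows, as in the time-iteration method for nonlinear control [21]. Take $\sigma_1=1$, $\tau_j=1/2j^2$ and $\delta_j=1/8j^2$. Then $\sum_j\tau_j<1$, the radii $\sigma_j$ have a positive limit, and $\ln\Gamma_j\le Cj^{14}$. Solving the recursion gives

$$
\Gamma_j\varepsilon_j\le(C_*\varepsilon_1)^{2^{j-1}},\qquad\ln C_*=\sum_j2^{1-j}\ln\Gamma_j<\infty .
$$

For small $\varepsilon_1$, the controls tend to zero with all their derivatives and join into a smooth $v$ with $|v|\le C_*\varepsilon_1$. The deviation $w$ tends to zero at the accumulation point of the windows. Thus any sufficiently small deviation in $|\cdot|_1$ is removed exactly within one unit of time.

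***Exact loading with a ramp.—*** It remains to show that a ramp of duration $T=T_F-1$ leaves $|w|_1=O(T^{-2})$. Now $f$, $\mu$ and $L_\pm$ refer to the instantaneous depth $u_FR$, and Eq. (4), with $v=0$, acquires the term $-i\dot R\,\partial_Rf$.

We have $|\dot R|_1=O(T^{-1})$ and $|\ddot R|_1=O(T^{-2})$. By Taylor expansion and submultiplicativity, any analytic function of $R$ has a bounded norm, to which the terms with $k\ge1$ contribute $O(T^{-1})$.

Define real functions $b_1,a_2\perp f$ and a scalar $\lambda_0$ by

$$
L_-b_1=\partial_Rf,\qquad L_+a_2+\lambda_0f=-\partial_t(\dot Rb_1)-g\dot R^2fb_1^2 .
$$

The first equation is the one for the fast-forward phase [2,3]. With $\lambda=\lambda_0$, the function $W=i\dot Rb_1+a_2$ solves the equation for $w$ up to $O(T^{-3})$ in $|\cdot|_1$. Both $W$ and $\lambda_0$ vanish near $t=0$ and for $t\ge T$.

Let $e=w-W$, and fix the global phase by $\lambda=\lambda_0-2g\langle f^3|\mathrm{Re}\,e\rangle$, which is an ordinary differential equation for $\gamma$. With $\mathcal P=|f\rangle\langle f|$ and $L_+f=2gf^3$, we obtain

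$$
i\partial_te=(1-\mathcal P)L_+\mathrm{Re}\,e+iL_-\mathrm{Im}\,e+\mathcal G,
$$

where $|\mathcal G|_1\le C(T^{-1}|e|_1+|e|_1^2+T^{-3})$ as long as $|e|_1\le1$. At fixed $R$, the linear part conserves

$$
\|e\|_R^2=\langle\mathrm{Re}\,e|L_+\mathrm{Re}\,e\rangle+\langle\mathrm{Im}\,e|L_-\mathrm{Im}\,e\rangle+|\langle f|e\rangle|^2 .
$$

This norm is equivalent to the $H^1$ norm, uniformly in $R$, and varies at a relative rate $O(T^{-1})$.

Apply this estimate to each $\partial_t^ke$ and sum with weights $(k!)^{-3/2}$. The commutators with $\partial_t^k$ involve only bounded operators and total at most $CT^{-1}|e|_1$. Since $e$ vanishes near $t=0$,

$$
|e|_1(t)\le C\int_0^t\big(T^{-1}|e|_1+|e|_1^2+T^{-3}\big)\,dt' .
$$

While $|e|_1\le T^{-1}$, Gronwall's inequality gives $|e|_1\le CT^{-2}$. For large $T$ this bound therefore holds on all of $[0,T+1]$.

On $[T,T+1]$ we thus have $|w|_1,|\lambda|_1=O(T^{-2})$. Absorbing the phase $\int_T^t\lambda$ into $f+w$ gives a solution with $\lambda=0$ and $\varepsilon_1=O(T^{-2})$. The previous section supplies $v$, and $u_F+v>0$ for large $T$. This proves Result 2.

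***Conclusions.—*** The intensity of a single fixed standing wave suffices to load a BEC with arbitrarily high fidelity in an arbitrarily short time. The failure of the sign-constrained scheme of Ref. [3] at short times is therefore not caused by a speed limit. For longer times, the same standing wave loads the ground state exactly, with a smooth depth that exceeds its final value by at most $O(T_F^{-2})$.

Both results concern the one-dimensional mean-field model without an external trap. Result 1 gives no bound on the number or strength of the flashes. It controls the fidelity but not the energy of the small remainder, whereas Refs. [10,11] obtain closeness in Sobolev norms using signed controls. Result 2 leaves no remainder, but its threshold is not explicit and it excludes a null set of couplings. Whether exact loading at arbitrarily short times is possible with intensity modulation alone remains open. The boosting method may also be useful for other systems controlled through a light intensity, such as laser-aligned molecules.
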